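\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Sums of two squares and reflections]{Sums of two squares in short intervals over finite fields: a proof by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bank, Bary-Soroker, and Fehm gives a short interval version of Landau's theorem in $\FF_q[T]$. For $q$ odd, $f_0$ monic of degree $n$, and $\frac2n\leq\epsilon<1$, the polynomials $f=A^2+TB^2$ have density $\frac{1}{4^n}\binom{2n}{n}+O_n(q^{-1/2})$ in the interval $\deg(f-f_0)\leq\epsilon n$.

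We give a short proof of this theorem, with the same range and error term, from the Lang--Weil estimate and textbook algebraic geometry. The main step is to show that the tuples $x$ for which $\prod_i(T+x_i^2)$ lies in the interval form an irreducible variety. After homogenizing, a component meets every mirror of the hyperoctahedral group in a smooth point of the variety, and so equals all of its mirror images.
\end{abstract}

\maketitle

\section{Introduction}
Let $b$ be the indicator function of the integers that are sums of two squares, that is, norms of Gaussian integers. This note concerns the mean value of a polynomial analogue of $b$. Angle brackets denote the average over a finite set.

\subsection{Landau's Theorem and Short Intervals}
Landau \cite{Landau} proved that $\left<b(n)\right>_{n\leq x}\sim K/\sqrt{\log x}$ with $K\approx0.764$. The same asymptotic is conjectured on $|n-x|\leq x^\epsilon$ for each fixed $0<\epsilon<1$, but even under the Generalized Riemann Hypothesis it is known only for $\epsilon>\frac12$. We refer to \cite[\S1.2]{BBF} for the history.

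\subsection{The Problem in Function Fields}
Throughout, $q$ is a power of an odd prime $p$, and $\M_{n,q}$ is the set of monic polynomials of degree $n$ in $\FF_q[T]$. For $f\in\M_{n,q}$ put
\[
b_q(f)=\begin{cases}
1,& f=A^2+TB^2\mbox{ for some }A,B\in\FF_q[T],\\
0,&\mbox{otherwise.}
\end{cases}
\]
Bary-Soroker, Smilansky, and Wolf \cite{BSW} showed that the mean of $b_q$ on $\M_{n,q}$ is $\frac{1}{4^n}\binom{2n}{n}+O_n(q^{-1})$. Short intervals are defined by means of $\|h\|=q^{\deg h}$, with $\|0\|=0$. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Bank, Bary-Soroker, and Fehm \cite[Thm.~1.1]{BBF}}]\label{thm:main}
Let $q$ be odd, $n>2$, $\frac2n\leq\epsilon<1$, and $f_0\in\M_{n,q}$. Then
\begin{equation}\label{eq:main}
\left<b_q(f)\right>_{\|f-f_0\|\leq\|f_0\|^\epsilon}=\frac{1}{4^n}\binom{2n}{n}+O_n(q^{-1/2}),
\end{equation}
with an implied constant depending on $n$ alone.
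\end{theorem}

The proof in \cite{BBF} determines the Galois group of $f(-T^2)$ for the generic member $f$ of the interval. It starts from the theorem of Bank, Bary-Soroker, and Rosenzweig \cite[Prop.~3.6]{BBR} that $f$ has group $S_n$, which rests on double transitivity and a study of critical points and critical values. It passes to $f(-T^2)$ using norms of discriminants, the $S_n$-invariant subspaces of $\FF_2^n$, and Kummer theory. It then expresses $b_q$ by Frobenius classes and applies an explicit Chebotarev theorem. The other proofs known to us are those of the more general theorems in \cite{BF} and \cite{BGKS}, and they follow the same plan.

\subsection{Methods}
We work directly with the variety $V$ of tuples $x$ for which $\prod_i(T+x_i^2)$ lies in the interval. Section~\ref{sec:signed} sets up its symmetries, and Section~\ref{sec:frobenius} writes $b_q$ as a weighted count of tuples. Section~\ref{sec:variety} shows that $V$ is irreducible. This takes one identity for derivatives and one dimension count, which treats transpositions and sign changes alike and replaces both of the Galois group computations above. The Lang--Weil estimate finishes the proof in Section~\ref{sec:proof}. No earlier result on short intervals or on sums of two squares is used.

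Two ideas are borrowed from work on $\prod_i(T-x_i)$. That work treats functions of the degrees and multiplicities of the prime factors, and $b_q$ is not such a function. First, polynomials are counted through twisted forms of a variety of roots by Cesaratto, Matera, and P\'erez \cite{CMP} and by Hast and Matei \cite{HM}. Second, Sawin \cite[Lemmas~2.2 and~2.3]{Sawin} bounds the singular locus of that variety by a logarithmic derivative on the hyperplane at infinity, and Lemma~\ref{lem:jacobian} and its use adapt his argument. To exploit a small singular locus, \cite{CMP} invokes Hartshorne's connectedness theorem and \cite{Sawin} uses \'etale cohomology. We need only the remark that a component and its mirror image meet along the mirror, a geometric form of the classical use of inertia groups.

\section{Signed permutations}\label{sec:signed}
Let $k$ be an algebraic closure of $\FF_q$. All varieties are taken over $k$, and $\Aff^n=k^n$. For $x\in\Aff^n$ write
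\[
F_x(T)=\prod_{i=1}^n(T+x_i^2)=T^n+\sum_{j=0}^{n-1}a_j(x)T^j.
\]
Each $a_j$ is a symmetric form of degree $2(n-j)$ with coefficients in $\FF_p$.

The \emph{hyperoctahedral group} $G$, of order $2^nn!$, acts on $\Aff^n$ by permuting the coordinates and changing their signs. Comparing roots gives
\begin{equation}\label{eq:orbit}
F_x=F_y\quad\Longleftrightarrow\quad y\in Gx.
\end{equation}
The group $G$ is generated by the maps $x_i\leftrightarrow x_j$ and $x_i\mapsto-x_i$. We call these \emph{reflections}; the fixed points of each form a hyperplane.

Let $\ell(\pi)$ be the number of cycles of $\pi\in S_n$, including fixed points. Inserting the letter $n$ either as a new cycle or after one of the other $n-1$ letters gives, by induction, the classical identity $\sum_\pi t^{\ell(\pi)}=t(t+1)\cdots(t+n-1)$. At $t=\frac12$ it yields
\begin{equation}\label{eq:cycles}
\frac1{n!}\sum_{\pi\in S_n}2^{-\ell(\pi)}=\frac{1\cdot3\cdots(2n-1)}{2^nn!}=\frac1{4^n}\binom{2n}{n}.
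\end{equation}

\section{Counting with the Frobenius}\label{sec:frobenius}
For $\pi\in S_n$ and $f\in\M_{n,q}$ put
\[
E_\pi=\{x\in\Aff^n: x_i^q=x_{\pi(i)}\mbox{ for all }i\}
\]
and
\[
w(f)=\frac1{n!}\sum_{\pi\in S_n}2^{-\ell(\pi)}\,\#\{x\in E_\pi:F_x=f\}.
\]
By \eqref{eq:orbit} we always have $0\leq w(f)\leq2^nn!$.

\begin{lemma}\label{lem:weight}
If $f\in\M_{n,q}$ is squarefree and $f(0)\neq0$, then $w(f)=b_q(f)$.
\end{lemma}

\begin{proof}
Let $H$ be the set of monic $h\in\FF_q[S]$ that satisfy
\begin{equation}\label{eq:norm}
h(S)h(-S)=f(-S^2).
\end{equation}
Any $h\in\FF_q[S]$ can be written as $A(-S^2)+SB(-S^2)$, and then \eqref{eq:norm} says that $f=A^2+TB^2$. A solution of \eqref{eq:norm} has degree $n$ and leading coefficient $\pm1$. So $b_q(f)=1$ if and only if $H\neq\emptyset$.

The polynomial $h_x=\prod_i(S-x_i)$ satisfies $h_x(S)h_x(-S)=F_x(-S^2)$. Suppose that $F_x=f$. The hypotheses make $f(-S^2)$ squarefree, so the $x_i$ are distinct. Hence $x$ lies in exactly one $E_\pi$ if $h_x\in H$, and in none otherwise. In the first case the cycles of $\pi$ correspond to the prime factors of $h_x$. Each $h\in H$ equals $h_x$ for $n!$ tuples $x$, so
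\[
w(f)=\sum_{h\in H}2^{-\omega(h)},
\]
where $\omega(h)$ is the number of prime factors of $h$.

This is $0$ if $H$ is empty. Otherwise factor one element of $H$ into primes as $P_1\cdots P_r$. Up to sign, the prime factors of $f(-S^2)$ are the $2r$ pairwise coprime polynomials $P_j(S),P_j(-S)$, and the elements of $H$ are the products of one member from each pair. So $H$ has $2^r$ elements, each with $r$ prime factors, and $w(f)=1$.
\end{proof}

\section{The variety of roots}\label{sec:variety}
We use three textbook facts, see e.g.\ \cite[Ch.~I--II]{Shafarevich}.
\begin{enumerate}
\item[(A)] If $W$ is an irreducible affine variety, then every component of the common zero set of $r$ polynomials on $W$ has dimension at least $\dim W-r$.
\item[(B)] A finite morphism maps each closed set onto a closed set of the same dimension.
\item[(C)] If $r$ polynomials vanish at a point of affine space and have linearly independent gradients there, then only one irreducible component of their common zero set passes through that point.
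\end{enumerate}

\begin{lemma}\label{lem:jacobian}
Let $m<n$ and $x\in\Aff^n$. If $g=nF_x(T)-TF_x'(T)$ is nonzero and has degree at most $m$, then the gradients of $a_{m+1},\dots,a_{n-1}$ at $x$ are linearly independent.
\end{lemma}

\begin{proof}
Put
\[
D_i=\sum_{j=0}^{n-1}\frac{\partial a_j}{\partial x_i}(x)\,T^j=\frac{2x_iF_x}{T+x_i^2}\in k[T].
\]
Then
\[
\sum_{i=1}^n x_iD_i=2F_x\sum_{i=1}^n\Bigl(1-\frac{T}{T+x_i^2}\Bigr)=2g
\qquad\mbox{and}\qquad
TD_i\equiv-x_i^2D_i\pmod{F_x}.
\]
For $0\leq s<n-\deg g$ it follows that
\[
2T^sg=\sum_{i=1}^n(-x_i^2)^sx_iD_i,
\]
because the two sides are congruent modulo $F_x$ and have degree less than $n$. As $p\neq2$, the $k$-span of the $D_i$ thus contains a polynomial of each degree $m+1,\dots,n-1$. So the coefficients of $T^{m+1},\dots,T^{n-1}$ in $D_1,\dots,D_n$ form a matrix of rank $n-m-1$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
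Let $1\leq m<n$ and $f_0\in\M_{n,q}$. Assume that
\begin{equation}\label{eq:two}
\mbox{at least two of the integers $n,n-1,\dots,n-m$ are prime to $p$.}
\end{equation}
Then $V=\{x\in\Aff^n:\deg(F_x-f_0)\leq m\}$ is irreducible of dimension $m+1$.
\end{proposition}

\begin{proof}
Write $f_0=T^n+\sum_{j<n}c_jT^j$, so that $V$ is given by $a_j(x)=c_j$ for $m<j<n$. Homogenizing these equations gives the cone
\[
C=\{(x,z)\in\Aff^{n+1}:a_j(x)=c_jz^{2(n-j)}\mbox{ for }m<j<n\},
\]
on which $G$ acts through $x$. Consider
\[
\Phi\colon C\to\Aff^{m+2},\qquad(x,z)\mapsto(a_0(x),\dots,a_m(x),z).
\]
On $C$, every coefficient of $F_x$ is a polynomial in the coordinates of $\Phi$. So the nonempty fibers of $\Phi$ are $G$-orbits by \eqref{eq:orbit}, and the integral equations $F_x(-x_i^2)=0$ show that $\Phi$ is finite.

Let $W$ be an irreducible component of $C$. Like every component of a cone, $W$ is itself a cone and contains the origin. By (A), $\dim W\geq m+2$. By (B), equality holds and $\Phi(W)=\Aff^{m+2}$. Thus $W$ meets every $G$-orbit in $C$.

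\medskip\noindent
{\em Claim: $\sigma W=W$ for every reflection $\sigma$.}
\nopagebreak

The set $Y=\{(x,z)\in W: z=0,\ \sigma x=x\}$ contains the origin and is cut out of $W$ by two linear equations. So $\dim\Phi(Y)=\dim Y\geq m$ by (A) and (B). For $(x,0)\in Y$ we have $a_{m+1}(x)=\dots=a_{n-1}(x)=0$, and hence
\begin{equation}\label{eq:euler}
nF_x-TF_x'=\sum_{j=0}^m(n-j)a_j(x)T^j.
\end{equation}
If this polynomial were zero at every point of $Y$, then by \eqref{eq:two} two of $a_0,\dots,a_m$ would vanish on $Y$. Since $z$ vanishes there too, we would get $\dim\Phi(Y)\leq m-1$. So \eqref{eq:euler} is nonzero at some point $y\in Y$. By Lemma~\ref{lem:jacobian} and (C), only one component of $C$ passes through $y$. Both $W$ and $\sigma W$ are components through $y=\sigma y$, which proves the claim.

\medskip\noindent
{\em End of the proof.}
\nopagebreak

The reflections generate $G$, so $W$ is $G$-stable. It meets every orbit, so $W=C$. The nonempty open subset $C\cap\{z\neq0\}$ is therefore irreducible of dimension $m+2$. The map $(x,z)\mapsto(x/z,z)$ identifies it with $V\times(\Aff^1\smallsetminus\{0\})$, and the proposition follows.
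\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We need the Lang--Weil estimate in its usual affine form.

\begin{theorem}[Lang and Weil]\label{thm:LW}
Let $Z\subseteq\Aff^n$ be the zero set of at most $n$ polynomials over $\FF_q$ of degree at most $2n$. If $Z$ is irreducible over $k$ and has dimension $d\geq1$, then
\[
\#(Z\cap\FF_q^n)=q^d+O_n(q^{d-1/2}).
\]
\end{theorem}

This is \cite[Thm.~1]{LW} for the projective closure of $Z$, whose degree is at most $(2n)^n$ by B\'ezout's theorem. The points at infinity number $O_n(q^{d-1})$ by \cite[Lemma~1]{LW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=\lfloor\epsilon n\rfloor$, so that $2\leq m<n$. The interval is
\[
I=\{f\in\M_{n,q}:\deg(f-f_0)\leq m\},\qquad\#I=q^{m+1}.
\]
The odd prime $p$ divides at most one of $n,n-1,n-2$, so \eqref{eq:two} holds. Let $V$ be the irreducible variety of Proposition~\ref{prop:irreducible}.

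Fix $\pi\in S_n$. For each cycle $(i_0\ \cdots\ i_{e-1})$ of $\pi$ choose $\theta\in k^\times$ of degree $e$ over $\FF_q$, and define linear forms in $u=(u_1,\dots,u_n)$ by
\[
L_{i_r}(u)=\sum_{s=0}^{e-1}\theta^{sq^r}u_{i_s},\qquad0\leq r<e.
\]
The substitution $x_i=L_i(u)$ is invertible, since its blocks are Vandermonde matrices in the distinct conjugates of $\theta$. Raising the coefficients of $L_i$ to the $q$-th power gives $L_{\pi(i)}$. Consequently $x\in E_\pi$ if and only if $u\in\FF_q^n$. For the same reason the equations $a_j(x)=c_j$ of $V$, being symmetric in $x$, have coefficients in $\FF_q$ when written in $u$. So Theorem~\ref{thm:LW} gives
\[
\#(V\cap E_\pi)=q^{m+1}+O_n(q^{m+1/2}).
\]
For $x\in E_\pi$ we have $F_x\in\FF_q[T]$, so $F_x\in I$ exactly when $x\in V$. By \eqref{eq:cycles},
\begin{equation}\label{eq:sumw}
\sum_{f\in I}w(f)=\frac1{n!}\sum_{\pi\in S_n}2^{-\ell(\pi)}\#(V\cap E_\pi)=\frac1{4^n}\binom{2n}{n}q^{m+1}+O_n(q^{m+1/2}).
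\end{equation}

By Lemma~\ref{lem:weight}, $w(f)=b_q(f)$ unless $f$ shares a root with $Tf'$. There are at most $(n+1)q^m$ such $f\in I$. Indeed, $q^m$ members of $I$ have $f'(0)=0$. For the others, fix the nonconstant coefficients, in one of at most $q^m$ ways. Then $Tf'$ is a fixed nonzero polynomial, and each of its at most $n$ roots is a root of $f$ for at most one constant term.

Since $w(f)=O_n(1)$, replacing $w$ by $b_q$ changes \eqref{eq:sumw} by $O_n(q^m)$. Dividing by $q^{m+1}$ gives \eqref{eq:main}.
\end{proof}

\section{Shorter intervals}
The hypothesis $m\geq2$, as opposed to $m\geq1$, served only to check \eqref{eq:two}. For $m=1$ that condition reads $p\nmid n(n-1)$, so the same proof gives the following.

\begin{theorem}
Let $q$ be a power of an odd prime $p$, let $n>2$, and let $f_0\in\M_{n,q}$. If $p\nmid n(n-1)$, then \eqref{eq:main} also holds for $\frac1n\leq\epsilon<\frac2n$.
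\end{theorem}

The same condition on $p$ appears for prime polynomials in \cite[Thm.~2.3]{BBR}. It cannot simply be dropped: \cite[\S6]{BBF} gives counterexamples to \eqref{eq:main} in this range with $n=p^2$, as well as counterexamples with $\epsilon<\frac1n$.

\end{document}
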